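\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\dimAN}{\dim_{\mathrm{AN}}}
\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title[Assouad--Nagata dimension of bicombed 3-manifolds]
{Assouad--Nagata dimension of bicombed 3-manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Papasoglu and
Swenson that a proper metric $3$-manifold with a convex geodesic
bicombing has Assouad--Nagata dimension at most $3$. The only
topological information we need about metric spheres is that they
contain no $K_{3,3}$, and this follows from a Borsuk--Ulam theorem.
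The proof applies unchanged to every proper space with a convex
geodesic bicombing that injects continuously into a contractible
$3$-manifold.
\end{abstract}
\maketitle

\section{Introduction}

Gromov's asymptotic dimension counts the colours needed to cover a
metric space by uniformly bounded sets, when sets of the same colour
must be far apart. The Assouad--Nagata dimension asks in addition that
the diameters be proportional to the separation, at all scales. Asking
this only at large scales gives an intermediate invariant, so that
\[
\asdim X\leq \asdim_{\mathrm{AN}}X\leq \dimAN X .
\]

Fujiwara and Papasoglu \cite{FP} bounded the Assouad--Nagata dimension
of planar geodesic spaces by three. The optimal bound, two, was found
by J{\o}rgensen and Lang \cite{JL}, and by Bonamy et al.\
\cite{BBEGLPS} for weighted graphs with no $K_{3,p}$ minor. By applying
the planar bound to horospheres, J{\o}rgensen and Lang obtained the
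value three for $3$-dimensional Hadamard manifolds. Papasoglu and
Swenson \cite{PS} extended the upper bound to proper metric
$3$-manifolds with a convex geodesic bicombing. This brings proper
CAT(0) $3$-manifolds of asymptotic rank at most two within the scope of
the filling inequalities of \cite{LSU} and \cite{Pet}.

The purpose of this paper is to give a simpler proof of their theorem.
At no extra cost we obtain a slightly more general statement.

\medskip
\noindent
{\bf Theorem \ref{thm:main}.}
{\em Let $X$ be a proper metric space with a convex geodesic bicombing.
Suppose that $X$ is a $3$-manifold or, more generally, that $X$ admits
an injective continuous map into a contractible $3$-manifold. Then
\[
\dimAN X\leq 3,
\]
and hence $\asdim_{\mathrm{AN}}X\leq 3$ and $\asdim X\leq 3$.}
\medskip

The proof in \cite{PS}, which is the only earlier one known to us,
first shows that each metric sphere, with its path metric, is a
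geodesic $2$-sphere. That step uses Mitchell's theorem on boundaries of
homology manifolds, the fact that homology $2$-manifolds are surfaces,
duality for homology manifolds, the classification of surfaces, a
degree computation and a comparison of two topologies. A sequence of
lemmas from \cite{FP} is then carried over from the plane to the
sphere. We need none of this. Our outside ingredients are the existence
of shortest paths in compact metric spaces and the textbook algebraic
topology in Lemma~\ref{lem:BU}. The more general hypothesis also covers
spaces whose spheres are not surfaces without boundary, as in the
following case.

\medskip
\noindent
{\bf Corollary \ref{cor:cat}.}
{\em Let $X$ be a proper CAT$(0)$ space which is a $3$-manifold, with or
without boundary, or is homeomorphic to a subset of $\R^3$. Then
$\dimAN X\leq3$.}

\subsection{Proof outline}
Fix $p\in X$. If a sphere about $p$ contained a $K_{3,3}$, we could cone
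it off to $p$ along the bicombing. The geodesics may merge, but they
leave the sphere at once. This is enough to produce a map $S^3\to X$
which identifies no pair of antipodal points, and no such map exists.
The obstruction is the classical one of van Kampen and Flores (see
\cite[Chapter~5]{Mat}), which Bestvina, Kapovich and Kleiner \cite{BKK}
developed for cones and contractible manifolds. Our main point is that
it can replace the whole analysis of spheres in \cite{PS}.

Next, in a geodesic space with no $K_{3,3}$, take an annulus, and inside
it an annulus for its path metric. A path in the second annulus has
controlled diameter, because three distant points on it would give a
$K_{3,3}$. This is the method of Klein, Plotkin and Rao \cite{KPR},
which was applied to the Assouad--Nagata dimension in \cite{OR}. It
takes the place of the arguments with fat theta curves and their
generalizations in \cite{FP,BBEGLPS}.

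Finally we assemble the covers. As in \cite{JL,PS}, we use a Hurewicz
type theorem twice, with a radial projection in between. We work with
four colours throughout and count how many of them a point may lack: one
in an annulus of a sphere, two in a sphere or an annulus of $X$, and
three in $X$. This way of counting is taken from Brodskiy, Dydak, Levin
and Mitra \cite{BDLM}, who attribute it to Kolmogorov and Ostrand. Since
no colour ever has to be added, the Hurewicz type theorem has a proof of
two paragraphs.

\section{Preliminaries}

Manifolds are metrizable, and have no boundary unless we say otherwise.
A metric space is \emph{proper} if its closed balls are compact. We
write $S(p,r)=\{x: d(p,x)=r\}$.

For a subset $A$ of a metric space, let $d_A(x,y)\in[0,\infty]$ be the
infimum of the lengths of the paths in $A$ from $x$ to $y$. Then
$d\leq d_A$. The classes of the equivalence relation $d_A<\infty$ will
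be called the \emph{pieces} of $A$. If $A$ is compact, any two points of
a piece are joined by a shortest path in $A$, by the Arzel\`a--Ascoli
theorem \cite[Section~2.5]{BBI}. In that case each piece, with the
metric $d_A$, is a geodesic metric space.

\begin{Def}
A \emph{weak $K_{3,3}$} in a topological space consists of points
$u_1,u_2,u_3,v_1,v_2,v_3$ and nine paths $e_{ij}$, from $u_i$ to $v_j$,
such that $e_{ij}$ and $e_{kl}$ are disjoint whenever $i\neq k$ and
$j\neq l$. The paths need not be injective.
\end{Def}

The following form of the Borsuk--Ulam theorem is well known; compare
\cite[Section~33]{CF} and \cite[Section~2.1]{BKK}. We include a proof.

\begin{Lem}\label{lem:BU}
Let $M$ be a contractible $3$-manifold. For every continuous map
$\psi:S^3\to M$ there is $z\in S^3$ with $\psi(z)=\psi(-z)$.
\end{Lem}

\begin{proof}
We use cohomology with coefficients in $\Z/2$. Let
$F=\{(x,y)\in M\times M:x\neq y\}$. Projection to the first coordinate
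is a fibre bundle $F\to M$ with fibre $M\setminus\{m\}$, where $m\in M$
\cite{FN}. As $M$ is contractible, the bundle is trivial and
\[
H^k(F)\cong H^k(M\setminus\{m\})\cong H^{k+1}(M,M\setminus\{m\})=0
\qquad(k\geq3).
\]
Let $\bar F$ be the quotient of $F$ by the exchange of coordinates, and
let $w\in H^1(\bar F)$ be the class of the double cover $F\to\bar F$.
The exact Gysin sequence \cite[Section~12]{MS}
\[
H^k(F)\longrightarrow H^k(\bar F)
\xrightarrow{\ \smile w\ }H^{k+1}(\bar F)
\]
shows that multiplication by $w$ is injective in degrees $k\geq3$. Since
$\bar F$ is a $6$-manifold, $w^7=0$. Therefore $w^3=0$.

If the lemma failed, $z\mapsto(\psi(z),\psi(-z))$ would be an
equivariant map $S^3\to F$. The induced map $\R P^3\to\bar F$ would pull
$w$ back to the generator of $H^1(\R P^3)$, whose cube is not zero.
\end{proof}

\section{Convex geodesic bicombings and metric spheres}

\begin{Def}[\cite{DL}]
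A \emph{convex geodesic bicombing} on a metric space $X$ assigns to each
pair $x,y\in X$ a constant speed geodesic $\sigma_{xy}:[0,1]\to X$ from
$x$ to $y$, in such a way that all the functions
$t\mapsto d(\sigma_{xy}(t),\sigma_{x'y'}(t))$ are convex.
\end{Def}

Throughout this section $X$ has such a bicombing. Fix $p\in X$ and put
\[
|x|=d(p,x),\qquad \tau(x,t)=\sigma_{px}(t).
\]
Then $|\tau(x,t)|=t|x|$. Convexity gives
$d(\tau(x,t),\tau(y,t))\leq t\,d(x,y)$, and so
\begin{equation}\label{eq:tau}
d(\tau(x,t),\tau(y,u))\leq d(x,y)+|t-u|\,|y|.
\end{equation}
Thus $\tau$ is continuous, and it contracts $X$ to $p$. The next
estimate also appears in \cite{PS}.

\begin{Lem}\label{lem:radial}
For $R>0$, the map $\rho(x)=\tau(x,R/|x|)$ from $\{x:|x|\geq R\}$ to
$S(p,R)$ is $2$-Lipschitz, and $d(x,\rho(x))=|x|-R$.
\end{Lem}

\begin{proof}
By \eqref{eq:tau},
\[
d(\rho(x),\rho(y))\leq d(x,y)+\frac{R}{|x|}\,\bigl||y|-|x|\bigr|
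\leq 2d(x,y).
\]
The second assertion holds because $\rho(x)$ lies on a geodesic from $p$
to $x$.
\end{proof}

\begin{Thm}\label{thm:spheres}
If $X$ admits an injective continuous map into a contractible
$3$-manifold, then no sphere $S(p,R)$, $R>0$, contains a weak $K_{3,3}$.
\end{Thm}

\begin{proof}
Suppose that the paths $e_{ij}$ form a weak $K_{3,3}$ in $S(p,R)$. Let
$K$ be the graph with vertices $a_i,b_j$ and edges $a_ib_j$, where
$1\leq i,j\leq3$, and let $\phi:K\to S(p,R)$ be given by $e_{ij}$ on
$a_ib_j$. Take a second copy $K'$ of $K$. In the join $K*K'$ consider
the union $\Sigma$ of the tetrahedra
\[
[a_i,b_j,a_k',b_l'],\qquad i\neq k,\ j\neq l.
\]
This is the join of the two hexagons
\[
a_1a_2'a_3a_1'a_2a_3'\qquad\text{and}\qquad b_1b_2'b_3b_1'b_2b_3'.
\]
Exchanging primed and unprimed vertices turns each hexagon through a
half turn. So we may identify $\Sigma$ with $S^1*S^1=S^3$, and the
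exchange with the antipodal map.

A point of $\Sigma$ has the form $z=tx+(1-t)y'$, where $t\in[0,1]$ and
$x,y$ lie on disjoint edges of $K$. Its antipode is $-z=(1-t)y+tx'$.
Define
\[
\psi(z)=\tau\bigl(\phi(x),\min\{1,2t\}\bigr).
\]
Since $\tau(\cdot,0)$ is constant, $\psi:\Sigma\to X$ is well defined
and continuous. If $t\neq\frac12$, then exactly one of $\psi(z)$ and
$\psi(-z)$ lies on $S(p,R)$. If $t=\frac12$, then these points are
$\phi(x)$ and $\phi(y)$, which lie on disjoint paths. Hence
$\psi(z)\neq\psi(-z)$ for all $z$. Composing $\psi$ with the given
injection, we contradict Lemma~\ref{lem:BU}.
\end{proof}

\section{Assouad--Nagata dimension of bicombed spaces}

\begin{Def}
A metric space $Y$ has $\dimAN Y\leq n$ if there is $C>0$ with the
following property. For each $s>0$, the space $Y$ is covered by $n+1$
families of sets of diameter at most $Cs$, such that distinct members of
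one family are at distance at least $s$.
\end{Def}

An \emph{$s$-chain} is a finite sequence of points in which consecutive
points are at distance less than $s$.

\begin{Def}
An \emph{$(s,D)$-colouring of defect $j$} of $Y$ consists of four
subsets $Y_0,Y_1,Y_2,Y_3$ such that
\begin{enumerate}
\item each point of $Y$ lies outside at most $j$ of them;
\item each $s$-chain contained in one of them has diameter at most $D$.
\end{enumerate}
The points of $Y_i$ are said to have \emph{colour $i$}.
\end{Def}

A colouring restricts to any subset. In a colouring of defect $3$ every
point has a colour. Split each $Y_i$ into classes, two points being in
the same class if an $s$-chain in $Y_i$ joins them. These classes have
diameter at most $D$ and are at mutual distance at least $s$. So to
prove $\dimAN Y\leq3$ it suffices to find an $(s,Cs)$-colouring of
defect $3$ for each $s>0$, with $C$ independent of $s$.

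We begin with the Hurewicz type theorem. It is a variant of results in
\cite{BDLM}, and the use of odd and even layers follows \cite{JL}.

\begin{Thm}\label{thm:hurewicz}
Let $f:Y\to\R$ be $1$-Lipschitz and let $c\geq1$. Suppose that, for all
$r\in\R$ and $s>0$, the set $f^{-1}[r,r+s)$ has an $(s,cs)$-colouring of
defect $j$. Then, for all $s>0$, the space $Y$ has an
$(s,16c^2s)$-colouring of defect $j+1$.
\end{Thm}

\begin{proof}
Put $t=(4c+2)s\geq 4s$ and $L_k=f^{-1}[4ks,4(k+1)s)$ for $k\in\Z$. For
even $k$, give $L_k$ a $(t,ct)$-colouring of defect $j$. For odd $k$,
give $L_k$ a $(4s,4cs)$-colouring of defect $j$, and then, for
$i=0,1,2,3$, remove colour $i$ from the strip
\[
f^{-1}[(4k+i)s,(4k+i+1)s).
\]
Each point of $Y$ now lacks at most $j+1$ colours.

Consider an $s$-chain of colour $i$. It cannot cross a strip from which
colour $i$ was removed, so it lies in $L_{k-1}\cup L_k\cup L_{k+1}$ for
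some even $k$. A run of consecutive points outside $L_k$ stays in one of
$L_{k-1},L_{k+1}$, and hence has diameter at most $4cs$. If the chain
misses $L_k$ we are done. Otherwise its points in $L_k$, taken in order,
form a $t$-chain, since $s+4cs+s=t$. All its other points are within
$(4c+1)s$ of these. Its diameter is therefore at most
$ct+2(4c+1)s\leq16c^2s$.
\end{proof}

The next lemma adapts the argument of \cite{KPR} to geodesic spaces.

\begin{Lem}\label{lem:KPR}
Let $(Y,d)$ be a geodesic space containing no weak $K_{3,3}$. Let
$q\in Y$, $a,b\in\R$ and $t>0$, and put
\[
A=\{x\in Y:a\leq d(q,x)<a+t\}.
\]
Let $o\in A$ and $h=d_A(o,\cdot)$. Then every path $P$ in $A$ on which
$b\leq h<b+t$ has diameter at most $16t$ in the metric $d$.
\end{Lem}

\begin{proof}
Otherwise there are $x_1,x_3\in P$ with $d(x_1,x_3)>16t$, and then there
is $x_2\in P$ with $d(x_1,x_2)=8t$. The three points are at mutual
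distance at least $8t$. Also $16t<h(x_1)+h(x_3)<2(b+t)$, so $b>7t$. The
following six sets are pairwise disjoint:
\begin{gather*}
U_1=Y\setminus A,\qquad U_2=\{x\in A:h(x)\leq b-3t\},\\
U_3=\{x\in A:h(x)\geq b\},\\
V_j=\{x\in A:b-3t<h(x)<b,\ d(x,x_j)<4t\}\qquad(j=1,2,3).
\end{gather*}
Put $u_1=q$, $u_2=o$ and $u_3=x_1$. We shall find points $v_j$ and paths
$e_{ij}\subset U_i\cup V_j$ joining $u_i$ to $v_j$. These form a weak
$K_{3,3}$, which is a contradiction.

Choose a unit speed path $\gamma_j:[0,\ell_j]\to A$ from $o$ to $x_j$,
with $b\leq\ell_j<b+t$. Since $h(x_j)\geq b$, for every
$u\in[0,\ell_j]$ we have
\begin{equation}\label{eq:gamma}
u-t<h(\gamma_j(u))\leq u,\qquad d(\gamma_j(u),x_j)<b+t-u.
\end{equation}
Put $v_j=\gamma_j(b-t)$. Then $b-2t<h(v_j)\leq b-t$ and $d(v_j,x_j)<2t$.

Let $e_{1j}$ be a geodesic of $Y$ between $v_j$ and $q$. Its part in $A$
is a segment starting at $v_j$ of length less than $t$. On this segment
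$b-3t<h<b$ and $d(\cdot,x_j)<3t$. Hence $e_{1j}\subset U_1\cup V_j$.

Let $e_{2j}$ be the restriction of $\gamma_j$ to $[0,b-t]$. Here $h<b$.
If one of its points $\gamma_j(u)$ is not in $U_2$, then
\eqref{eq:gamma} gives $u>b-3t$ and $d(\gamma_j(u),x_j)<4t$. Hence
$e_{2j}\subset U_2\cup V_j$.

Let $e_{3j}$ run in $P$ from $x_1$ to $x_j$, and then back along
$\gamma_j$ to $v_j$. The first part lies in $U_3$. On the second part,
\eqref{eq:gamma} gives $h>b-2t$ and $d(\cdot,x_j)<2t$. Hence
$e_{3j}\subset U_3\cup V_j$.
\end{proof}

\begin{Lem}\label{lem:two}
Let $c_0=16\cdot80^2$. A geodesic space $Y$ containing no weak $K_{3,3}$
has an $(s,c_0s)$-colouring of defect $2$ for every $s>0$.
\end{Lem}

\begin{proof}
Fix $q\in Y$ and put $f=d(q,\cdot)$. By Theorem~\ref{thm:hurewicz} it is
enough to find an $(s,80s)$-colouring of defect $1$ of each set
$Z=f^{-1}[r,r+s)$. Let $A=f^{-1}[r-2s,r+3s)$. Choose a base point in
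each piece of $A$, and let $h(x)$ be the $d_A$-distance from $x\in A$ to
the base point of its piece. Set
\[
Z_i=\{x\in Z:\lfloor h(x)/s\rfloor\not\equiv i \pmod 4\},
\qquad i=0,1,2,3.
\]
Each point of $Z$ lacks exactly one colour.

Given an $s$-chain in $Z_i$, join its consecutive points by geodesics to
form a path $P$. These geodesics have length less than $s$, so $P$ lies
in a single piece of $A$, and $h$ varies by less than $s$ along each of
them. The values of $h$ on the chain cannot jump over an omitted
interval of length $s$, so they lie in an interval $[m,m+3s)$. Thus
$m-s\leq h<m+4s$ on $P$. Lemma~\ref{lem:KPR}, with $t=5s$, gives
$\diam P\leq80s$.
\end{proof}

\begin{Thm}\label{thm:main}
Let $X$ be a proper metric space with a convex geodesic bicombing.
Suppose that $X$ is a $3$-manifold or, more generally, that $X$ admits
an injective continuous map into a contractible $3$-manifold. Then
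\[
\dimAN X\leq 3,
\]
and hence $\asdim_{\mathrm{AN}}X\leq 3$ and $\asdim X\leq 3$.
\end{Thm}

\begin{proof}
Since $X$ is contractible, the first case is indeed included in the
second. Fix $p\in X$ and put $c=2c_0+4$. We show that each set
\[
Z=\{x\in X:r\leq|x|<r+s\},\qquad r\in\R,\ s>0,
\]
has an $(s,cs)$-colouring of defect $2$. If $r\leq s$, then
$\diam Z\leq4s$ and we give every point all four colours.

Suppose that $r>s$. Let $S=S(p,r-s)$, and let $\rho$ be the radial map
to $S$ of Lemma~\ref{lem:radial}. As $S$ is compact, its pieces are
geodesic spaces for $d_S$. A path in one of these spaces is also a path
in $S$, because $d\leq d_S$. So by Theorem~\ref{thm:spheres} no piece
contains a weak $K_{3,3}$, and by Lemma~\ref{lem:two} each piece has a
$(2s,2c_0s)$-colouring of defect $2$ for $d_S$. Give each $x\in Z$ the
colours of $\rho(x)$.

If $x,y\in Z$ and $d(x,y)<s$, then $\sigma_{xy}$ stays in
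$\{z:|z|\geq r-s\}$, and $\rho\circ\sigma_{xy}$ is a path in $S$ of
length less than $2s$. Hence $\rho$ sends an $s$-chain of colour $i$ in
$Z$ to a $2s$-chain of colour $i$ in a single piece of $S$. The image
has diameter at most $2c_0s$ for $d_S$, and so also for $d$. Since
$\rho$ moves points of $Z$ by less than $2s$, the original chain has
diameter at most $(2c_0+4)s=cs$.

Theorem~\ref{thm:hurewicz}, applied to $f(x)=|x|$, now gives an
$(s,16c^2s)$-colouring of $X$ of defect $3$ for every $s>0$. Therefore
$\dimAN X\leq3$, with a constant that does not depend on $X$.
\end{proof}

\begin{Cor}\label{cor:cat}
Let $X$ be a proper CAT$(0)$ space which is a $3$-manifold, with or
without boundary, or is homeomorphic to a subset of $\R^3$. Then
$\dimAN X\leq3$.
\end{Cor}

\begin{proof}
The geodesics of a CAT(0) space form a convex geodesic bicombing
\cite[Proposition~II.2.2]{BH}. If $X$ is a $3$-manifold with boundary,
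attaching $\partial X\times[0,1)$ along $\partial X$ gives a
$3$-manifold without boundary. It deformation retracts to $X$, and so is
contractible. In every case Theorem~\ref{thm:main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKK} M.~Bestvina, M.~Kapovich and B.~Kleiner,
\emph{Van Kampen's embedding obstruction for discrete groups},
Invent. Math. 150 (2002), 219--235.

\bibitem{BBEGLPS} M.~Bonamy, N.~Bousquet, L.~Esperet, C.~Groenland,
C.-H.~Liu, F.~Pirot and A.~Scott,
\emph{Asymptotic dimension of minor-closed families and Assouad--Nagata
dimension of surfaces}, J. Eur. Math. Soc. 26 (2024), 3739--3791.

\bibitem{BH} M.~R.~Bridson and A.~Haefliger,
\emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{BDLM} N.~Brodskiy, J.~Dydak, M.~Levin and A.~Mitra,
\emph{A Hurewicz theorem for the Assouad--Nagata dimension},
J. Lond. Math. Soc. (2) 77 (2008), 741--756.

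\bibitem{BBI} D.~Burago, Yu.~Burago and S.~Ivanov,
\emph{A course in metric geometry}, Amer. Math. Soc., 2001.

\bibitem{CF} P.~E.~Conner and E.~E.~Floyd,
\emph{Differentiable periodic maps}, Springer, 1964.

\bibitem{DL} D.~Descombes and U.~Lang,
\emph{Convex geodesic bicombings and hyperbolicity},
Geom. Dedicata 177 (2015), 367--384.

\bibitem{FN} E.~Fadell and L.~Neuwirth,
\emph{Configuration spaces}, Math. Scand. 10 (1962), 111--118.

\bibitem{FP} K.~Fujiwara and P.~Papasoglu,
\emph{Asymptotic dimension of planes and planar graphs},
Trans. Amer. Math. Soc. 374 (2021), 8887--8901.

\bibitem{JL} M.~J{\o}rgensen and U.~Lang,
\emph{Geodesic spaces of low Nagata dimension},
Ann. Fenn. Math. 47 (2022), 83--88.

\bibitem{KPR} P.~Klein, S.~A.~Plotkin and S.~Rao,
\emph{Excluded minors, network decomposition, and multicommodity flow},
Proc. 25th ACM Symposium on Theory of Computing (1993), 682--690.

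\bibitem{LSU} U.~Lang, S.~Stadler and D.~Urech,
\emph{Isoperimetric inequalities in Hadamard spaces of asymptotic rank
two}, Adv. Math.

\bibitem{Mat} J.~Matou\v{s}ek,
\emph{Using the Borsuk--Ulam theorem}, Springer, 2003.

\bibitem{MS} J.~W.~Milnor and J.~D.~Stasheff,
\emph{Characteristic classes}, Princeton Univ. Press, 1974.

\bibitem{OR} M.~I.~Ostrovskii and D.~Rosenthal,
\emph{Metric dimensions of minor excluded graphs and minor exclusion in
groups}, Internat. J. Algebra Comput. 25 (2015), 541--554.

\bibitem{PS} P.~Papasoglu and E.~Swenson,
\emph{Asymptotic dimension of 3-dimensional CAT(0) manifolds},
arXiv:2609.01819.

\bibitem{Pet} J.~W.~Peteranderl,
\emph{Linear isoperimetric filling inequalities in Hadamard spaces at
and above the asymptotic rank}, arXiv:2608.26059.

\end{thebibliography}

\end{document}
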